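# Exact false discovery rate control with heterogeneous negative controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** When groups of negative controls vary in size or are shared within blocks, the Benjamini–Hochberg (BH) procedure for competition-based testing is known to control the false discovery rate (FDR) only up to an inflation factor. We give a deterministic stopping rule that uses the same statistics and controls the FDR at the nominal level in all these designs. We then weaken the assumptions on which the framework rests. Exchangeability can be replaced by the requirement that independent controls represent the nulls *on average*, and a randomized rule also allows arbitrary local dependence. With randomized tuning, both rules provably retain the discoveries of uncorrected BH at a slightly smaller level, on every dataset with sufficiently many discoveries. Finally, we determine how many controls are needed. To recover $k$ discoveries among $m$ hypotheses at level $\alpha$, with dependence neighborhoods of size $D\ll k$, the critical number of controls is of order $Dm/(\alpha k)$. This order is sufficient however much the null distributions differ, and necessary even when they coincide.

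## 1 Introduction

Suppose that $m$ hypotheses are tested using scores whose null distributions are known only through negative controls. Two cases are well understood. If all nulls share one distribution, the controls can be pooled, and the BH procedure (Benjamini and Hochberg, 1995) controls the FDR (Mary and Roquain, 2022; Bates et al., 2023). If each hypothesis has its own control group and the groups have equal size, the knockoff filter and its extensions apply (Barber and Candès, 2015; Gimenez and Zou, 2019; Emery et al., 2020).

Many designs fit neither case. Lee, Barber, Samworth and Ren (2026), henceforth LBSR, construct compound p-values for competitions of unequal size and for controls shared within blocks. Their FDR guarantees for BH carry inflation factors, which are unbounded in the worst case for unequal sizes and at least $\pi^2/6$ for shared controls. They also require each null test to be exchangeable with specified controls, conditionally on all other scores.

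This leaves three questions. Can the inflation be removed without giving up the power of these statistics? Is conditional exchangeability needed? And how many extra controls does heterogeneity cost? We answer them as follows.

1. **The inflation can be removed.** One deterministic rule has FDR at most $\alpha$ for individual or shared controls, arbitrary group sizes, winners or finalists, and fixed or random hypotheses (Theorem 2). Its cost relative to uncorrected BH is bounded on every dataset (Theorem 3).
2. **Exchangeability is not needed.** For independent scores, the same rule is valid whenever the expected weighted number of controls above each threshold bounds the expected number of nulls above it (Theorem 4). A second rule is valid under this condition and arbitrary local dependence (Theorem 5).
3. **Heterogeneity does not change the order of the number of controls.** The number that suffices for arbitrary nulls matches the number that any valid method needs for identical nulls (Theorems 6 and 7).

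### 1.1 An illustrative example in Monte Carlo testing

Consider independent scores with $m$ different null distributions $P_1,\dots,P_m$, each expensive to sample. Suppose that an oracle who knows their average makes about $k$ discoveries by thresholding the scores. Individual Monte Carlo p-values of fixed sample size need about $m/(\alpha k)$ draws *per hypothesis* to reach the BH threshold. Competitions need at least one draw per hypothesis.

Instead, generate each of $N$ controls by choosing an index $J$ uniformly at random and sampling from $P_J$. Such a control need not be exchangeable with any test score, and most hypotheses receive no control. Nevertheless, our procedures have FDR at most $\alpha$ for every $N$, and they approach the oracle once $N\gg m/(\alpha k)$ and $k$ is large. For $m=10^6$, $k=10^4$ and $\alpha=0.1$, the three scales are $10^9$, $10^6$ and $10^3$ draws in total.

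### 1.2 Organization of the paper

Section 2 sets up the problem and explains the source of the inflation. Section 3 treats competitions, Section 4 treats controls that are valid on average, and Section 5 gives the optimality results. Section 6 discusses limitations. All proofs are in the appendices.

## 2 Preliminaries

### 2.1 Problem setup

We observe test scores $S_1,\dots,S_m$ and control scores $S'_1,\dots,S'_N$, with large values giving evidence against the null. The unobserved indicator $I_j$ equals one if hypothesis $j$ is null. The observed indicator $I'_i$ equals one if control $i$ is null. The hypotheses are *fixed* if each $I_j$ is deterministic and each $I'_i=1$. Otherwise they are *random*, as in conformal selection (Jin and Candès, 2023a). For a rejection set $\hat R$,
$$\mathrm{FDR}(\hat R)=\mathbb E\bigg[\frac{\sum_{j\in\hat R}I_j}{|\hat R|\vee1}\bigg].$$
We fix $\alpha\in(0,1)$. Except in Sections 4.2 and 5, all $m+N$ scores are assumed distinct almost surely.

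Each test has an eligibility indicator $W_j$, and we write
$$R(t)=\sum_{j}W_j\mathbf 1\{S_j\ge t\},\qquad V(t)=\sum_j I_jW_j\mathbf 1\{S_j\ge t\}.$$
The unobserved count $V(t)$ is estimated by a weighted count $C(t)$ of controls scoring at least $t$, in which each control has weight at most $r>0$. Values at $t=-\infty$ are defined as limits.

### 2.2 Competition-based testing

Partition the tests into blocks $B_1,\dots,B_G$ and the controls into nonempty groups $A_1,\dots,A_G$. Put $b_g=|B_g|$, $n_g=|A_g|$ and $r=\max_g b_g/n_g$.

**Assumption 1 (Exchangeability within competitions).** For every $g$, every $j\in B_g$ with $\mathbb P(I_j=1)>0$ and every $i\in A_g$, interchanging $(S_j,I_j)$ with $(S'_i,I'_i)$ preserves the joint distribution of all $m+N$ pairs.

Each of the exchangeability assumptions in LBSR implies Assumption 1.

Choose numbers of finalists $q_g\in\{1,2,\dots,\infty\}$. Let $\chi=1$ for fixed hypotheses and $\chi=0$ for random hypotheses, and let $a_g(t)=\sum_{i\in A_g}I'_i\mathbf 1\{S'_i\ge t\}$. For $j\in B_g$ and $i\in A_g$, the finalist indicators are
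$$W_j=\mathbf 1\{a_g(S_j)<q_g\},\qquad W_{ji}=I'_i\,\mathbf 1\big\{a_g(S'_i)+\chi\mathbf 1\{S_j>S'_i\}\le q_g\big\},$$
and the control count is
$$C(t)=\sum_{g=1}^G\frac1{n_g}\sum_{j\in B_g}\sum_{i\in A_g}W_{ji}\mathbf 1\{S'_i\ge t\}.$$
Taking $b_g=1$ gives individual controls, $q_g=1$ retains only winners, and $q_g=\infty$ retains everything.

In each design that LBSR consider, their compound p-value with common offset $r$ is $\tilde p_j=\{(r+C(S_j))/m\}\wedge1$ for eligible tests, and one otherwise. Applying BH gives
$$\hat R^{\rm BH}=\{j: W_j=1,\ S_j\ge t\text{ for some }t\text{ with }r+C(t)\le\alpha R(t)\}.\tag{1}$$

LBSR bound the FDR inflation of (1) by a harmonic factor for unequal sizes, and show that logarithmic growth can occur. For $q$ finalists and $n$ controls per hypothesis their factor is $n/(n-q+1)$. For shared controls it decreases to $\pi^2/6$ as $r\to\infty$. For winners of individual competitions they also obtain nominal control, by equalizing weights, subsampling or using e-values. They give no counterpart of these methods for shared controls.

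### 2.3 Key insight: the inflation comes from the last crossing

Rule (1) stops at the *last* threshold where the estimated false discovery proportion is at most $\alpha$. When it chooses between distant crossings, it selects for favorable noise. Enlarging the offset does not cure this.

**Proposition 1.** Fix $\alpha\in(0,1/2]$ and $c\ge0$. There is $\kappa>0$ such that, for every sufficiently large $k$, some problem with $m=O(k)$ has the following properties. All scores are independent, each hypothesis has one control, each null test has the same distribution as its control, and $q_g=\infty$. Yet rule (1), with its offset $r$ replaced by $c$, has FDR at least $\alpha+\kappa/\sqrt k$.

The *first* crossing behaves differently. Suppose a null test with score $s$ trades places with a control. Above $s$ the estimated false discovery proportion can only fall, and below $s$ it can only rise. A scan from the top that reached the test therefore also reaches the new control, and ends with no more discoveries than before. This is exactly the comparison that FDR control requires.

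Stopping at the first crossing is fragile, since a few early controls can end the scan. We therefore let the scan jump ahead, and check that the jump does not depend on a single exchange.

### 2.4 Additional related work

Average validity goes back to Efron (2007) and was formalized by Armstrong (2022). For independent compound p-values, Barber and Samworth (2025) bound the FDR of BH by $1.93\alpha$. Döhler et al. (2018) give exact step-up and step-down procedures for heterogeneous *known* null distributions. Ignatiadis and Roquain (2026) apply their step-up method to independent units with group-invariant nulls. For weighted conformal p-values, Lim (2026) shows that BH can exceed its level by order $n^{-1/2}$ with $n$ calibration points, a phenomenon analogous to Proposition 1. Nguyen and Fithian (2025) control the FDR under a dependency graph, given individually valid p-values. Mary and Roquain (2022) identify the scale $m/(\alpha k)$ for a common null without dependence.

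Several of our devices have precedents. Starting a step-down scan from an intermediate position resembles the step-up-down tests of Tamhane et al. (1998). Leave-one-out arguments for step-down FDR control appear in Gavrilov et al. (2009), and for knockoffs in Barber et al. (2020). Comparing a rejection set with perturbed versions of itself underlies Fithian and Lei (2022), Jin and Candès (2023b) and the e-values of LBSR. Withholding an unstable output follows the propose-test-release idea of Dwork and Lei (2009). Retaining a rejection set with a calibrated probability is related to the stochastic rounding of Xu and Ramdas (2023).

## 3 Exact FDR control for competition-based testing

Fix $\beta\in[0,\alpha]$, for example $\beta=\alpha/2$, and put $k_0=\lceil r/\alpha\rceil$. Let $d=1$ if every $q_g=\infty$, and $d=\max_gb_g$ otherwise. Set $\delta=r+\alpha d$. This bounds the effect of one exchange on $C-\alpha R$.

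Call a threshold $t$ a *violation* if
$$r+C(t)>\alpha\{R(t)\vee k_0\},$$
and, for $c\ge0$, call it a *$c$-anchor* if
$$r+c+C(t)\le\beta R(t).$$
With $\sup\varnothing=-\infty$, define
$$T_c=\sup\{t: t\text{ is a violation and no }c\text{-anchor lies in }(-\infty,t]\},\qquad K=R(T_0).\tag{2}$$
In words, we jump to the lowest anchor, or start at the top if there is none, and then walk down to the first violation. The *anchored step-down* procedure is
$$\hat R^{\rm ASD}=\begin{cases}\{j:W_j=1,\ S_j\ge T_0\},&\text{if }K\ge k_0\text{ and }R(T_\delta)=K,\\ \varnothing,&\text{otherwise.}\end{cases}$$
Given $R$ and $C$, it requires one sort and two scans.

**Theorem 2.** Under Assumption 1, for all block sizes, all $(q_g)$ and all $\beta\in[0,\alpha]$,
$$\mathbb E\bigg[\frac{V(T_\delta)}{K\vee k_0}\bigg]\le\alpha.\tag{3}$$
In particular, $\mathrm{FDR}(\hat R^{\rm ASD})\le\alpha$.

When $\beta=0$ there are no anchors and the stability check always passes. The rule is then the step-down test applied to the $\tilde p_j$ of LBSR with critical values $\alpha\{(i-1)\vee k_0\}/m$, reported if it makes at least $k_0$ rejections. Thus changing the stopping rule alone removes every inflation factor described in Section 2.2.

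### 3.1 The cost of exact control

For $\beta>0$, the check fails only when the two scans start on opposite sides of a violation. Fluctuations near the final crossing do not trigger it, because two scans that meet have the same end point. The next result makes no distributional assumption.

**Theorem 3.** Fix any dataset with distinct scores.

(i) We have $\hat R^{\rm ASD}\subseteq\hat R^{\rm BH}$. Equality holds if there is a $\delta$-anchor $t_0$ for which $\{t\le t_0:r+C(t)\le\alpha R(t)\}$ is an interval.

(ii) Let $\eta\in(0,1/2)$ and draw $\beta$ uniformly from $[(1-2\eta)\alpha,(1-\eta)\alpha]$. Suppose that
$$r+\delta+C(t_0)\le(1-2\eta)\alpha R(t_0),$$
and put $k=R(t_0)$. Then $\hat R^{\rm ASD}$ contains every eligible test with $S_j\ge t_0$, with probability at least $1-\delta/(\eta^2\alpha k)$.

Theorem 2 remains valid when $\beta$ is drawn independently of the data. So, for any prespecified $\eta$, exact control retains the discoveries of BH at level $(1-2\eta)\alpha$ and offset $r+\delta$, except with probability $O(\delta/(\alpha k))$. By comparison, dividing the level by an inflation factor incurs a loss that does not shrink as $k$ grows.

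## 4 Negative controls that are valid on average

We now discard the competition structure. Every test is eligible, $d=1$, and
$$C(t)=\sum_{i=1}^Nw_iI'_i\mathbf 1\{S'_i\ge t\}$$
for fixed weights $w_i\in[0,r]$. Write $\mu(t)=\mathbb EV(t)$ and $\nu(t)=\mathbb EC(t)$.

**Assumption 2 (Validity on average).** $\mu(t)\le\nu(t)$ for every $t$.

This is the analogue for negative controls of the compound p-value property. It holds in Section 1.1 with $w_i=m/N$. It also holds for blocks with $w_i=b_g/n_g$, provided that each possibly null test has the same *marginal* distribution of score and indicator as the controls in its block.

### 4.1 Independent scores

**Theorem 4.** Suppose that Assumption 2 holds and that the $m+N$ pairs $(S_j,I_j)$ and $(S'_i,I'_i)$ are independent. Then (3) holds, and $\mathrm{FDR}(\hat R^{\rm ASD})\le\alpha$.

Theorem 3 applies unchanged. The hypotheses of Theorem 4 may also be imposed conditionally, for instance on the nonnull scores.

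### 4.2 Locally dependent scores

In spatial applications, including the one that motivates LBSR, one expects nearby scores to be dependent. Call each test or control a *unit*.

**Assumption 3 (Local dependence).** Each unit $u$ has a fixed neighborhood $\mathcal N_u\ni u$ of at most $D$ units, such that the score and indicator of $u$ are independent of the collection of scores and indicators outside $\mathcal N_u$.

Dependence within neighborhoods is unrestricted, and may link tests with controls or nulls with nonnulls. Only the bound $D$ must be known.

Fix $\gamma\in(0,\alpha]$ and put $\Delta=2D(r+\alpha)$. For $c\in\mathbb R$, define
$$\mathcal A_c=\{t:c+C(t)\le\gamma R(t)\},\qquad U_c=\{s:s\ge t\text{ for some }t\in\mathcal A_c\},$$
and let $M_c$ be the number of test scores in $U_c$. Thus $M_c$ counts the rejections of BH at level $\gamma$ with offset $c$. Using independent randomness, set
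$$\hat R^{\rm dep}=\begin{cases}\{j:S_j\in U_\Delta\},&\text{with probability }M_\Delta/(M_{-\Delta}+\Delta/\gamma),\\ \varnothing,&\text{otherwise.}\end{cases}$$

**Theorem 5.** (i) Under Assumptions 2 and 3, $\mathrm{FDR}(\hat R^{\rm dep})\le\gamma$.

(ii) Let $\eta\in(0,1/2]$ and draw $\gamma$ uniformly from $[(1-\eta)\alpha,\alpha]$. Fix any dataset and any $t_0$ with $\Delta+C(t_0)\le(1-\eta)\alpha R(t_0)$, and put $k=R(t_0)$. Then $\hat R^{\rm dep}$ contains every test with $S_j\ge t_0$, with probability at least $1-3\Delta/(\eta\alpha k)$.

Neither part involves a factor that grows with $m$, and no sign condition is placed on the dependence.

## 5 How many controls are needed?

Our benchmark is an oracle that knows $\nu$ and uses a threshold $t$ with $\nu(t)\le\alpha\,\mathbb ER(t)$.

**Theorem 6.** Suppose that Assumption 3 holds. Let $\eta\in(0,1/4]$ and draw $\gamma$ as in Theorem 5(ii). Let $t$ be a fixed threshold with $k=\mathbb ER(t)>0$ and $\nu(t)\le(1-4\eta)\alpha k$. Then
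$$\mathbb P\big(\hat R^{\rm dep}\supseteq\{j:S_j\ge t\}\big)\ge1-\frac{3D(r+\alpha)}{\eta^2\alpha k}.$$

With equal weights $r=m/N$, the failure probability is at most
$$\frac3{\eta^2}\bigg(\frac{Dm}{\alpha kN}+\frac Dk\bigg).$$
This bound does not depend on how many distinct null distributions there are, or on how much they differ. The next theorem shows that neither the order of $N$ nor the benchmark can be improved.

**Theorem 7.** Take $w_i=m/N$. Let $\hat R$ be any procedure, possibly randomized, with FDR at most $\alpha$ whenever Assumptions 2 and 3 hold.

(i) Let $0<k<m$ and let $D$ divide $N$. Suppose that the tests are independent, each being nonnull and uniform on $(1,2)$ with probability $k/m$, and otherwise null and uniform on $(0,1)$. Independently, let the controls be $N/D$ independent uniforms on $(0,1)$, each repeated $D$ times. Then
$$\mathbb P(\hat R\ne\varnothing)\le e\alpha\max\bigg\{1,\ \frac{k(N/D+1)}{m-k}\bigg\}.$$

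(ii) Suppose that all scores are independent, the tests having density $f>0$ and the controls density $f_0$, with $I'_i=1$. Assume that $\ell=(f_0/f)\wedge1$ is nonincreasing. Let $t_*$ satisfy $\nu(t_*)=\alpha k$, where $k=\mathbb ER(t_*)$, and assume that $\lambda=\ell(t_*)\in(\alpha,1)$. Then, for every $N$ and every $\varepsilon>0$,
$$\mathbb P\big(|\hat R|\ge(1+\varepsilon)k\big)\le1-\Big(1-\frac\alpha\lambda\Big)\frac\varepsilon{1+\varepsilon}.$$

In part (i), all nulls share one distribution and the signals are perfectly separated from them. Even so, for small $\alpha$ and $k\le m/2$, making any discovery with high probability requires $N\gtrsim Dm/(\alpha k)$. The argument is in the spirit of the lower bound of Mary and Roquain (2022).

Part (ii) says that no valid procedure can exceed the oracle's number of discoveries by a fixed factor with probability tending to one. If $f_0/f$ is strictly decreasing, every $t>t_*$ meets the condition of Theorem 6 for small $\eta$. For fixed densities, our procedure therefore attains this ceiling as $m,N\to\infty$ at any relative rate, when $\eta$ decreases sufficiently slowly.

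## 6 Discussion

Nominal FDR control is available throughout the competition-based framework, and it extends to controls that are correct only on average and only locally dependent. The required number of controls is governed by the number of discoveries and the range of dependence.

There are limitations. The anchored rule can withhold its output on a near-tie. Its power guarantee for shared controls with a finalist filter requires many more discoveries than the largest block size, although its validity does not. The rule for dependent scores is randomized, needs a bound on $D$, and does not cover long-range dependence. Our optimality results concern procedures that are valid on average; under exact exchangeability, estimating the null proportion or learning better scores may give further power. Finally, the constants are worst-case, and we have not assessed the procedures by simulation or on real data.

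## References

Armstrong, T. B. (2022). False discovery rate adjustments for average significance level controlling tests. arXiv:2209.13686.

Barber, R. F. and Candès, E. J. (2015). Controlling the false discovery rate via knockoffs. *Ann. Statist.* 43.

Barber, R. F., Candès, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. *Ann. Statist.* 48.

Barber, R. F. and Samworth, R. J. (2025). False discovery rate control with compound p-values. arXiv:2507.21465.

Bates, S., Candès, E., Lei, L., Romano, Y. and Sesia, M. (2023). Testing for outliers with conformal p-values. *Ann. Statist.* 51.

Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. *J. R. Stat. Soc. B* 57.

Döhler, S., Durand, G. and Roquain, E. (2018). New FDR bounds for discrete and heterogeneous tests. *Electron. J. Stat.* 12.

Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. *STOC*.

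Efron, B. (2007). Size, power and false discovery rates. *Ann. Statist.* 35.

Emery, K., Hasam, S., Noble, W. S. and Keich, U. (2020). Multiple competition-based FDR control and its application to peptide detection. *RECOMB*.

Fithian, W. and Lei, L. (2022). Conditional calibration for false discovery rate control under dependence. *Ann. Statist.* 50.

Gavrilov, Y., Benjamini, Y. and Sarkar, S. K. (2009). An adaptive step-down procedure with proven FDR control under independence. *Ann. Statist.* 37.

Gimenez, J. R. and Zou, J. (2019). Improving the stability of the knockoff procedure: multiple simultaneous knockoffs and entropy maximization. *AISTATS*.

Ignatiadis, N. and Roquain, E. (2026). Empirical Bayes prepivoting under group invariance: false discovery rate control and moderated t-tests. arXiv:2609.26764.

Jin, Y. and Candès, E. J. (2023a). Selection by prediction with conformal p-values. *J. Mach. Learn. Res.* 24.

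Jin, Y. and Candès, E. J. (2023b). Model-free selective inference under covariate shift via weighted conformal p-values. arXiv:2307.09291.

Lee, J., Barber, R. F., Samworth, R. J. and Ren, Z. (2026). Compound p-values for competition-based testing. arXiv:2610.20411.

Lim, R. (2026). Almost controlled: the FDR of Benjamini–Hochberg on weighted conformal p-values. arXiv:2611.21509.

Mary, D. and Roquain, E. (2022). Semi-supervised multiple testing. *Electron. J. Stat.* 16.

Nguyen, D. T. and Fithian, W. (2025). Controlling the false discovery rate under a non-parametric graphical dependence model. arXiv:2506.24126.

Tamhane, A. C., Liu, W. and Dunnett, C. W. (1998). A generalized step-up-down multiple test procedure. *Canad. J. Statist.* 26.

Xu, Z. and Ramdas, A. (2023). More powerful multiple testing under dependence via randomization. arXiv:2305.11126.

## A Proofs of FDR control

Write $\bar K=K\vee k_0$. The functions $R$ and $C$ are nonincreasing, and are jointly constant on finitely many maximal intervals, which we call *cells*. Every cell except the top one is open on the left and closed on the right.

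The set in (2) is a union of cells. It excludes the top cell, because $r\le\alpha k_0$. Hence the supremum is attained whenever it is finite. Also, $T_c$ is nondecreasing in $c$.

### A.1 Two lemmas

**Lemma 8.** If the scores are distinct, then $C(T_0)\le\alpha\bar K$ and $\hat R^{\rm ASD}\subseteq\hat R^{\rm BH}$.

*Proof.* Take $t$ in the cell immediately above $T_0$, or in the lowest cell if $T_0=-\infty$. If $t$ were a violation, its cell would contain no anchor. Since no $0$-anchor lies at or below $T_0$, the point $t$ would then belong to the set defining $T_0$, a contradiction. Thus $r+C(t)\le\alpha\{R(t)\vee k_0\}$.

If $T_0$ is finite, it is a violation while $t$ is not, so $T_0$ is a control score. Distinctness gives $R(t)=K$ and $C(T_0)\le C(t)+r$. These relations also hold when $T_0=-\infty$, and the first claim follows.

If $K\ge k_0$, then $r+C(t)\le\alpha R(t)$. Since $R(t)=K$, rule (1) rejects every eligible test with score at least $T_0$. ∎

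**Lemma 9 (Exchange lemma).** Let $(R,C)$ and $(R^*,C^*)$ be two pairs of counting functions, and let stars denote quantities computed from the second pair. Suppose that, for some $s\in\mathbb R$ and $\varepsilon\ge0$:

(a) $R^*\ge R$ and $C^*\le C$ on $(s,\infty)$;

(b) $R^*\le R$, $C^*\ge C$ and $(C^*-C)+\alpha(R-R^*)\le\varepsilon$ on $(-\infty,s]$.

Then, for every $c\ge0$,
$$\frac{\mathbf 1\{T_{c+\varepsilon}\le s\}}{\bar K}\le\frac{\mathbf 1\{T^*_c\le s\}}{\bar K^*}.$$

*Proof.* Assume $T_{c+\varepsilon}\le s$. Every $(c+\varepsilon)$-anchor of the first pair is a $c$-anchor of the second: above $s$ by (a), and at or below $s$ by (b) and $\beta\le\alpha$. By (a), any violation $t>s$ of the second pair is a violation of the first. It therefore has a $(c+\varepsilon)$-anchor of the first pair at or below it. This proves $T_c^*\le s$.

In particular, $T_0\le s$ and $T_0^*\le s$. By (b), on $(-\infty,s]$ every violation of the first pair is a violation of the second, and every $0$-anchor of the second is a $0$-anchor of the first. Hence $T_0^*\ge T_0$, and
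$$K^*=R^*(T_0^*)\le R(T_0^*)\le R(T_0)=K.\qquad∎$$

### A.2 Proof of Theorem 2

Fix $g$, a test $j\in B_g$ with $\mathbb P(I_j=1)>0$, and a control $i\in A_g$. Stars refer to the data after these two units are interchanged. Abbreviate $a=a_g$ and $q=q_g$. We claim that
$$\frac{I_jW_j\mathbf 1\{S_j\ge T_\delta\}}{\bar K}\le\frac{W^*_{ji}\mathbf 1\{S_j\ge T_0^*\}}{\bar K^*}.\tag{4}$$

Assume $I_j=W_j=1$, and put $s=S_j$. Then $a(s)\le q-1$, and
$$a^*(t)=a(t)+\mathbf 1\{s\ge t\}-I'_i\mathbf 1\{S'_i\ge t\}.$$
Since $\chi=1$ only when $I'_i=1$, we have $a^*(s)+\chi\mathbf 1\{S'_i>s\}\le a(s)+1\le q$. Thus $W_{ji}^*=1$.

Only block $g$ changes under the interchange. The competition of a test $l\in B_g$ contributes
$$\frac{\min\{a(t),\,q-\chi W_l\}}{n_g}\tag{5}$$
to $C(t)$. Indeed, its control finalists are the top $q$ null controls, except that when $\chi=1$ an eligible test takes one of those places.

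For $t>s$, we have $a^*(t)\le a(t)\le q-1$. So all tests of the block scoring above $s$ are eligible in both datasets, and the minimum in (5) equals its first argument in both. The interchange removes no test from above $s$. This verifies condition (a) of Lemma 9.

For $t\le s$, we have $a(t)\le a^*(t)\le a(t)+1$. Moreover, $W_l^*\le W_l$ for every $l\in B_g$. This is immediate for $l=j$, both sides equal one if $S_l>s$, and it follows from $a^*\ge a$ if $S_l<s$. Test $j$ is counted in $R(t)$, so $0\le R(t)-R^*(t)\le d$. Each of the $b_g$ terms (5) increases by between $0$ and $1/n_g$, so $0\le C^*(t)-C(t)\le r$. Condition (b) therefore holds with $\varepsilon=\delta$, and Lemma 9 with $c=0$ proves (4).

In the starred data, $S_j$ is the score of control $i$. By Assumption 1, the right side of (4) has expectation $\mathbb E[W_{ji}\mathbf 1\{S'_i\ge T_0\}/\bar K]$. Average over $i\in A_g$, sum over $j$, and apply Lemma 8:
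$$\mathbb E\big[V(T_\delta)/\bar K\big]\le\mathbb E\big[C(T_0)/\bar K\big]\le\alpha.$$
Whenever $\hat R^{\rm ASD}$ is nonempty, its false discovery proportion equals $V(T_\delta)/\bar K$. ∎

### A.3 Proof of Theorem 4

Here $\delta=r+\alpha$. Let $\mu_j(t)=\mathbb P(I_j=1,S_j\ge t)$ and $\nu_i(t)=w_i\,\mathbb P(I'_i=1,S'_i\ge t)$.

*Tests.* Form the starred data by replacing test $j$ with an independent copy, and take $s=S_j$. The original test contributes nothing to $R$ above $s$, and contributes one at or below $s$. Lemma 9 therefore applies with $\varepsilon=\alpha$ and $c=r$. The starred data are independent of $(S_j,I_j)$ and have the original distribution, so
$$\mathbb E\bigg[\frac{I_j\mathbf 1\{S_j\ge T_\delta\}}{\bar K}\bigg]\le\mathbb E\bigg[\frac{I_j\mathbf 1\{S_j\ge T_r^*\}}{\bar K^*}\bigg]=\mathbb E\bigg[\frac{\mu_j(T_r)}{\bar K}\bigg].$$

*Controls.* Let circles denote the data with control $i$ replaced by an independent copy. On $\{I'_i=1\}$, the original control contributes nothing to $C$ above $s=S'_i$, and contributes its full weight $w_i$ at or below $s$. Apply Lemma 9 with the circled data as the first pair, the original data as the second, $\varepsilon=r$ and $c=0$. This gives
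$$\mathbb E\bigg[\frac{\nu_i(T_r)}{\bar K}\bigg]=\mathbb E\bigg[\frac{w_iI'_i\mathbf 1\{S'_i\ge T_r^\circ\}}{\bar K^\circ}\bigg]\le\mathbb E\bigg[\frac{w_iI'_i\mathbf 1\{S'_i\ge T_0\}}{\bar K}\bigg].$$

Summing, and using Assumption 2 and Lemma 8,
$$\mathbb E\frac{V(T_\delta)}{\bar K}\le\mathbb E\frac{\mu(T_r)}{\bar K}\le\mathbb E\frac{\nu(T_r)}{\bar K}\le\mathbb E\frac{C(T_0)}{\bar K}\le\alpha.\qquad∎$$

### A.4 Proof of Theorem 5(i)

Put $L=D(r+\alpha)$, so that $\Delta=2L$, and fix $\varepsilon>0$. For $c\le0$ the set $\mathcal A_c$ is nonempty, and we define
$$H_c=\varepsilon+\max_{t\in\mathcal A_c}\{\gamma R(t)-c\}=\varepsilon+\gamma M_c-c.$$
We view $V,C,\mu,\nu$ as measures on the line. Assumption 2 gives $\mu(U)\le\nu(U)$ for every upper half-line $U$, by taking limits when $U$ is open. Also, $C(U_0)\le\gamma M_0\le H_0$.

A superscript $u$ denotes quantities computed after deleting all units in $\mathcal N_u$. Then $R-D\le R^u\le R$ and $C-rD\le C^u\le C$. Since $\gamma\le\alpha$, it follows that $\mathcal A_{c+\alpha D}\subseteq\mathcal A_c^u\subseteq\mathcal A_{c-rD}$. Consequently,
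$$U_{c+\alpha D}\subseteq U^u_c\subseteq U_{c-rD},\qquad H_{c+\alpha D}\le H_c^u\le H_{c-rD},\tag{6}$$
where the second chain is used only when $c+\alpha D\le0$.

Let $X_u(U)$ be the indicator that unit $u$ is null and has its score in $U$. Let $x_u(U)$ be its expectation for a fixed set $U$. By Assumption 3, $X_u$ is independent of every quantity with superscript $u$. For $a\in\mathbb R$ and $b\le-L$, two applications of (6) give
$$\mathbb E\frac{X_u(U_a)}{H_b}\le\mathbb E\frac{X_u(U^u_{a-\alpha D})}{H^u_{b+rD}}=\mathbb E\frac{x_u(U^u_{a-\alpha D})}{H^u_{b+rD}}\le\mathbb E\frac{x_u(U_{a-L})}{H_{b+L}}.$$
The same chain holds with $X_u$ and $x_u$ interchanged.

Use the displayed chain for the tests, with $(a,b)=(2L,-2L)$. Use the interchanged chain for the controls, with $(a,b)=(L,-L)$ and weights $w_i$. We obtain
$$\mathbb E\frac{V(U_{2L})}{H_{-2L}}\le\mathbb E\frac{\mu(U_L)}{H_{-L}}\le\mathbb E\frac{\nu(U_L)}{H_{-L}}\le\mathbb E\frac{C(U_0)}{H_0}\le1.$$
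Letting $\varepsilon\downarrow0$ yields
$$\mathrm{FDR}(\hat R^{\rm dep})=\gamma\,\mathbb E\frac{V(U_\Delta)}{\gamma M_{-\Delta}+\Delta}\le\gamma.\qquad∎$$

## B Proofs of the power guarantees

### B.1 Proof of Theorem 3

In both parts, $t_0$ is a $\delta$-anchor. Hence $R(t_0)\ge k_0$ and $T_0\le T_\delta\le t_0$. At or below $t_0$, being a violation is equivalent to $r+C(t)>\alpha R(t)$.

(i) The inclusion is part of Lemma 8. Write the stated interval as $(v,t_0]$. It contains no violation, and every finite point at or below $v$ is a violation and hence not an anchor. Thus $T_0=T_\delta=v$, and $\hat R^{\rm ASD}$ contains all eligible tests scoring above $v$. These form $\hat R^{\rm BH}$.

(ii) It suffices to bound the probability that $T_0<T_\delta$. Put $p(t)=(r+C(t))/R(t)$ for $t\le t_0$. For each violation $v\le t_0$, let $u(v)$ be the lowest cell minimizing $p$ over $(-\infty,v]$. These cells do not depend on $\beta$.

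If $T_0<T_\delta$, then $v=T_\delta$ is a violation with a $0$-anchor, but no $\delta$-anchor, at or below it. With $u=u(v)$, this implies
$$p(u)\le\beta<p(u)+\delta/R(u).\tag{7}$$

List from top to bottom the distinct cells $u_1,u_2,\dots$ of the form $u(v)$ that satisfy $p(u)\le(1-\eta)\alpha$. Because each is a lowest minimizer, $p(u_l)<p(u_{l+1})$. So any violation $v$ with $u(v)=u_{l+1}$ lies below $u_l$. For such a $v$,
$$R(u_{l+1})\ge\frac{r+C(u_{l+1})}{(1-\eta)\alpha}\ge\frac{r+C(v)}{(1-\eta)\alpha}>\frac{R(v)}{1-\eta}\ge\frac{R(u_l)}{1-\eta}.$$
Since $R(u_1)\ge k$, the intervals (7) that can contain $\beta$ have total length at most
$$\frac\delta k\sum_{l\ge0}(1-\eta)^l=\frac\delta{\eta k}.$$
The density of $\beta$ is $1/(\eta\alpha)$, which gives the result. ∎

### B.2 Proof of Theorem 5(ii)

For every possible $\gamma$ we have $t_0\in\mathcal A_\Delta$, so $M_{-\Delta}\ge M_\Delta\ge k$. Given $\gamma$, the probability of discarding the rejection set is at most
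$$\Big(1-\frac{M_\Delta}{M_{-\Delta}}\Big)+\frac\Delta{\gamma k}\le\int_k^m\mathbf 1\{M_\Delta<x\le M_{-\Delta}\}\frac{dx}x+\frac\Delta{\eta\alpha k}.$$
Here we used $1-y\le\log(1/y)$ and $\gamma\ge\eta\alpha$.

For $x\in[k,m]$, let $p_x=\min\{(C(t)-\Delta)/R(t):R(t)\ge x\}$. Then $M_{-\Delta}\ge x$ requires $\gamma\ge p_x$, while $\gamma\ge p_x+2\Delta/x$ implies $M_\Delta\ge x$. The indicator in the integral therefore has expectation at most $2\Delta/(\eta\alpha x)$. So the integral has expectation at most $2\Delta/(\eta\alpha k)$. ∎

### B.3 Proof of Theorem 6

The claimed failure probability is $3\Delta/(2\eta^2\alpha k)$, so we may assume $\Delta\le\eta\alpha k$. Each summand of $R(t)$ or $C(t)$ is correlated with at most $D$ summands. Hence $\operatorname{Var}R(t)\le Dk$ and $\operatorname{Var}C(t)\le Dr\nu(t)\le Dr\alpha k$. By Chebyshev's inequality,
$$R(t)\ge(1-\eta)k\quad\text{and}\quad C(t)\le(1-3\eta)\alpha k,$$
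except with probability $\Delta/(2\eta^2\alpha k)$.

On this event, $\Delta+C(t)\le(1-2\eta)\alpha k\le(1-\eta)\alpha R(t)$. Theorem 5(ii) bounds the conditional failure probability by
$$\frac{3\Delta}{\eta(1-\eta)\alpha k}\le\frac\Delta{\eta^2\alpha k},$$
using $\eta\le1/4$. Adding the two bounds completes the proof. ∎

## C Proofs of the lower bounds

### C.1 Proof of Proposition 1

Take disjoint intervals $J_1>J_2>\dots>J_6$. Scores assigned to an interval are independent and uniform on it. Put
$$n_1=\lceil(k+c)/\alpha\rceil-k,\qquad M=\lceil(2k+c)/\alpha\rceil,\qquad n=M-2k.$$
Since $\alpha\le1/2$, we have $n\ge n_1$ and $n\ge2k$. The problem consists of:

- $k$ nulls whose test and control both lie in $J_1$;
- $2k$ nulls whose test and control lie independently in $J_3$ or $J_6$, each with probability $1/2$;
- $n$ nonnulls, with $n_1$ tests in $J_2$, the other tests in $J_4$, and all controls in $J_5$.

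Let $k+\xi$ and $k+\xi'$ count the tests and controls in $J_3$. Then $\xi$ and $\xi'$ are independent centered $\mathrm{Bin}(2k,1/2)$ variables.

The criterion $c+C\le\alpha R$ always holds at the bottom of $J_2$. It never holds in or below $J_6$, where $C/R\ge(n+k)/(n+3k)\ge3/5$. It holds somewhere in $J_4\cup J_5$ exactly when it holds at the bottom of $J_4$. This is the event
$$F=\{\xi'\le\alpha\xi+\theta\},\qquad\theta=\alpha M-2k-c\in[0,\alpha).$$

On $F$, the false discovery proportion is
$$\frac{2k+\xi}{M+\xi}=\alpha+\frac{(1-\alpha)\xi-c-\theta}{M+\xi}.$$
Off $F$, the rule rejects the tests in $J_1\cup J_2$ and possibly further nulls. The proportion is then at least $k/(n_1+k)=\alpha-O(1/k)$. Since $|\xi|\le M/4$ and $\mathbb E\xi^2=k/2$,
$$\mathrm{FDR}\ge\alpha+\frac{1-\alpha}M\,\mathbb E[\xi\mathbf 1_F]-O(1/k).$$
By the central limit theorem and uniform integrability, with $Z,Z'$ independent standard normals,
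$$\frac{\mathbb E[\xi\mathbf 1_F]}{\sqrt{k/2}}\to\mathbb E[Z\mathbf 1\{Z'\le\alpha Z\}]=\frac\alpha{\sqrt{2\pi(1+\alpha^2)}}>0.$$
As $M\sim2k/\alpha$, the result follows. ∎

### C.2 Proof of Theorem 7

(i) Put $n=N/D$, $\rho=k/m$ and $p=\min\{\rho,1/(n+1)\}$. Consider a second model in which the common distribution of nulls and controls is
$$(1-p)\,\mathrm{Unif}(0,1)+p\,\mathrm{Unif}(1,2).$$
Each test is nonnull with probability $\rho'=(\rho-p)/(1-p)$, and is then uniform on $(1,2)$. Controls are repeated as before. Assumptions 2 and 3 hold, and the test scores have the same distribution as in the original model.

In the second model, all controls lie in $(0,1)$ with probability $(1-p)^n\ge1/e$. Conditionally on this event, the observed data have their original distribution. Given the observed data, a test below one is certainly null, and a test above one is null with probability
$$\kappa=\frac{(1-\rho')p}\rho\ge\min\bigg\{1,\frac{m-k}{k(n+1)}\bigg\}.$$
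FDR control in the second model therefore gives $\alpha\ge(\kappa/e)\,\mathbb P(\hat R\ne\varnothing)$, where the probability refers to the original model.

(ii) The distribution of $\hat R$ depends only on that of the observed data. We may therefore generate the null indicators independently given the scores, with $\mathbb P(I_j=1\mid S_j)=\ell(S_j)$. Since $\ell f\le f_0$, Assumptions 2 and 3 hold. Hence
$$\alpha\ge\mathbb E\bigg[\frac{\sum_{j\in\hat R}\ell(S_j)}{|\hat R|\vee1}\bigg].$$

Let $Y=\sum_j(\lambda-\ell(S_j))_+$, so that $\sum_{j\in\hat R}\ell(S_j)\ge\lambda|\hat R|-Y$. We have $\ell\ge\lambda$ below $t_*$, while $\ell\le\lambda$ and $\ell f=f_0$ above $t_*$. Thus $\mathbb EY=\lambda k-\nu(t_*)=(\lambda-\alpha)k$. Restricting the last display to the event $\{|\hat R|\ge(1+\varepsilon)k\}$ gives
$$\alpha\ge\lambda\,\mathbb P\big(|\hat R|\ge(1+\varepsilon)k\big)-\frac{\lambda-\alpha}{1+\varepsilon},$$
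which rearranges to the claim. ∎
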